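\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Wr}{Wr}

\title{Weierstrass points on curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every compact Riemann surface of genus $g\geq 2$, the values of a meromorphic function of degree $d$ at the Weierstrass points are distributed like its critical values, up to an error $O(\sqrt{d/g})$. We deduce the limiting distribution of Weierstrass points on Fermat curves and on random plane curves.
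\end{abstract}

\maketitle

A point $x$ of a compact Riemann surface $X$ of genus $g\geq 2$ is a \emph{Weierstrass point} if some nonzero holomorphic differential vanishes there to order at least $g$. These points are the zeros of the Wronskian of a basis of differentials, and the order $w(x)$ of the zero is the \emph{weight} of $x$. The weights add up to $g^3-g$, and Hurwitz \cite{Hurwitz} showed that none exceeds $g(g-1)/2$. When $X$ has a meromorphic function of degree $2$, the Weierstrass points are exactly the ramification points of that function \cite[Chapter~III]{FK}.

For other curves it is much harder to say where the Weierstrass points lie. On the curve $y^n=p(x)$, with $p$ squarefree of large degree prime to $n$, Towse \cite{Towse} found that the ramification points of $x$ carry a proportion of the weight tending to $(n+1)/(3(n-1)^2)$. Already for $n=3$ this leaves two thirds unaccounted for. On the Fermat curve of degree $d$, the Weierstrass points on the coordinate lines, studied by Hasse \cite{Hasse}, carry a proportion of about $1/d$.

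The classical distribution theorem concerns Weierstrass points of high order on a fixed curve. Olsen \cite{Olsen} showed that these are dense, and the following refinement is due to Mumford and Neeman.

\begin{thm*}[Mumford \cite{Mumford}, Neeman \cite{Neeman}]
Fix $X$ and a line bundle $L$ of positive degree. As $n\to\infty$, the Weierstrass points of the complete linear series of $L^{n}$ become equidistributed for the Bergman measure of $X$.
\end{thm*}

Amini \cite{Amini} and Richman \cite{Richman} proved nonarchimedean and tropical analogues. None of these theorems concerns the ordinary Weierstrass points, whose number grows only if the curve varies. For those points one has counts in degenerating families of fixed genus. Eisenbud and Harris \cite{EH} describe their limits on curves of compact type. Amini, Gierczak and Richman \cite{AGR} express the weight over a suitable piece of a metric graph through its genus and slopes along its boundary.

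In this article we treat the ordinary Weierstrass points, with estimates that are uniform over all curves of all genera. We show that the hyperelliptic description remains asymptotically true for every function whose degree is small compared with the genus. Give $\PP^1$ the metric of the unit sphere, and write $e_f(x)$ for the ramification index of $f$ at $x$.

\begin{thmA}
There is an absolute constant $C$ with the following property. If $X$ has genus $g\geq 2$, if $f:X\to\PP^1$ has degree $d\geq 1$, and if $\psi:\PP^1\to\R$ is $1$-Lipschitz, then
\[
\left|\sum_{x\in X}\frac{w(x)}{g^3-g}\,\psi(f(x))-\sum_{x\in X}\frac{e_f(x)-1}{2g-2+2d}\,\psi(f(x))\right|\leq C\sqrt{\frac dg}.
\]
\end{thmA}

The two distributions therefore agree in the limit whenever $d=o(g)$, and this range cannot be enlarged (see \S 5). It includes all curves of bounded gonality and all smooth plane curves. As applications, we show that the Weierstrass points of the Fermat curves $x^d+y^d=1$ equidistribute on the torus $|x|=|y|=1$, and that those of a random plane curve equidistribute in $\PP^2$.

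Theorem A comes from an intrinsic statement about the hyperbolic metric: each handle of $X$ accounts for a weight of about $g^2$.

\begin{thmB}
Let $S\subset X$ be a subsurface of genus $h$, bounded by $b\geq 1$ curves of total hyperbolic length $\ell$. Then
\[ \sum_{x\in S}w(x)=hg^2+O\bigl((\ell+b)g^2\bigr). \]
Moreover, the total weight in any ball of radius $1$ is $O(g^2)$. The implied constants are absolute.
\end{thmB}

No assumption is made on the injectivity radius. The last assertion extends Hurwitz's bound, up to a constant, from a point to a ball. We prove versions of both theorems for arbitrary linear series.

As in Neeman's work, the Weierstrass divisor is studied through the logarithm of the Wronskian. The difficulty is to bound this determinant from below, with a loss of only $e^{O(g^2)}$, knowing nothing about the curve. We do so by means of a formula of Karp and Purbhoo \cite{KP} from Schubert calculus, applied to Taylor polynomials at every dyadic scale.

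Section 1 fixes notation and compares area with Euler characteristic. The local estimate for Wronskians occupies \S 2. We assemble the local estimates in \S 3 and prove Theorems A and B. Examples are worked out in \S 4, and \S 5 discusses sharpness.

\section{Background and notation}

Throughout, $X$ is a compact connected Riemann surface of genus $g\geq 2$, with its metric of curvature $-1$. The area measure $dA$ has mass $4\pi(g-1)$, and $\mu$ denotes the proportional probability measure. Divisors are regarded as measures. The constants implied by $\ll$ and $O(\cdot)$ are absolute.

A \emph{linear series} is a subspace $V\subset H^0(X,L)$, where $L$ is a line bundle. We write $N=\dim V$ and $m=\deg L$, and we assume $N\geq 2$. Then $N\leq m+1\leq 2m$. The Wronskian of a basis $\omega_1,\dots,\omega_N$ is a nonzero section of $L^N\otimes K_X^{N(N-1)/2}$. Its divisor $W_V$ is the \emph{Weierstrass divisor} of $V$, and
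\begin{equation}\label{degW}
\deg W_V=Nm+N(N-1)(g-1).
\end{equation}
The \emph{canonical series} $V=H^0(X,K_X)$ has $N=g$, $m=2g-2$ and $W_V=\sum_x w(x)x$.

Let $Z$ be the divisor of $\omega_1$, and put $f_j=\omega_j/\omega_1$. Every linear combination of the $f_j$ has polar divisor at most $Z$, so it is constant or has degree at most $m$. The meromorphic differential $\Wr(f_1,\dots,f_N)\,(dz)^{N(N-1)/2}$ has divisor $W_V-NZ$. Let $U$ be the logarithm of its pointwise hyperbolic norm. Both $U$ and $\nabla U$ are integrable, and the Poincar\'e--Lelong formula reads
\[ \Delta U=2\pi(W_V-NZ)-\tfrac12N(N-1)\,dA. \]
We wish to estimate the signed measure
\[ \nu_V=W_V-(\deg W_V)\mu. \]
By (\ref{degW}), every Lipschitz function $\varphi$ on $X$ satisfies
\[ \int\varphi\,d\nu_V=-\frac1{2\pi}\int\langle\nabla\varphi,\nabla U\rangle\,dA+N\int\varphi\,d(Z-m\mu). \]
Writing $\osc_Q\varphi=\sup_Q\varphi-\inf_Q\varphi$, we obtain
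\begin{equation}\label{green}
\left|\int\varphi\,d\nu_V\right|\leq\frac1{2\pi}\int|\nabla\varphi||\nabla U|\,dA+Nm\osc_X\varphi.
\end{equation}

A \emph{subsurface} $S\subset X$ is a compact two-dimensional submanifold with piecewise smooth boundary. It may be disconnected, in which case its genus is the sum of the genera of its components. We write $b(S)$ for the number of boundary circles and $\ell(S)$ for their total length. The next lemma is a form of the hyperbolic isoperimetric inequality, and we include the standard argument.

\begin{lem}\label{iso}
Every subsurface satisfies $|\area(S)+2\pi\chi(S)|\leq\ell(S)+2\pi b(S)$.
\end{lem}

\begin{proof}
If $b(S)=0$, this is the Gauss--Bonnet formula. Otherwise each component $\Sigma$ of $S$ has nonempty boundary. We claim that
\begin{equation}\label{isoeq}
\area(\Sigma)\leq\ell(\Sigma)+2\pi\max(0,-\chi(\Sigma)).
\end{equation}
Lift $\Sigma$ to the cover $Y\to X$ corresponding to the image of $\pi_1(\Sigma)$. If $Y$ is the hyperbolic plane, then the vector field $\tanh(r/2)\,\partial_r$, in polar coordinates, has divergence $1$ and norm at most $1$. The divergence theorem gives (\ref{isoeq}).

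In the remaining case, $Y$ is the union of a compact convex core, possibly a closed geodesic, and finitely many funnels. The core has area $-2\pi\chi(Y)$, and
\[ -\chi(Y)\leq b_1(Y)-1\leq b_1(\Sigma)-1=-\chi(\Sigma). \]
Let $r$ be the distance to the core. The field $\tanh(r)\,\partial_r$ has norm at most $1$, vanishes on the core, and has divergence $1$ on the funnels. So the part of $\Sigma$ outside the core has area at most $\ell(\Sigma)$, and the claim follows.

Since $\chi(\Sigma)\leq1$ and $S$ has at most $b(S)$ components, summing (\ref{isoeq}) gives $\area(S)+2\pi\chi(S)\leq\ell(S)+2\pi b(S)$. Replacing $S$ by the closure of its complement changes the sign of the left side and preserves the right side.
\end{proof}

\section{Wronskians on a disc}

This section is local. We write $D(z,r)\subset\C$ for a closed disc, and integrals over discs are taken with respect to Lebesgue measure. For a holomorphic function $F$, put
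\[ \|F\|_{z,s}^2=\frac1{2\pi}\int_0^{2\pi}|F(z+se^{i\theta})|^2\,d\theta=\sum_{i\geq0}\left|\frac{F^{(i)}(z)}{i!}\right|^2s^{2i}. \]

Let $F_1,\dots,F_N$ be linearly independent holomorphic functions. For a set $I=\{i_1<\dots<i_N\}$ of nonnegative integers, define
\[ p_I(z)=\det\bigl(F_j^{(i_a)}(z)/i_a!\bigr)_{1\leq a,j\leq N}. \]
The numbers $i_a-(a-1)$ are the parts of a partition $\lambda(I)$, whose size we denote by $|I|$. At most $2^r$ sets have $|I|=r$. The only one with $|I|=0$ is $I_0=\{0,\dots,N-1\}$, and $p_{I_0}$ is a constant multiple of the Wronskian.

We use the following theorem, which builds on work of Mukhin, Tarasov and Varchenko \cite{MTV}. Here $\mathfrak S_J$ is the group of permutations of a set $J$, and $\chi^\lambda$ is the irreducible character attached to the partition $\lambda$.

\begin{thm}[{Karp--Purbhoo \cite[Theorem~1.3(v)]{KP}}]\label{KPthm}
Let $F_1,\dots,F_N$ be linearly independent polynomials in $u$ whose Wronskian is proportional to $(u+z_1)\cdots(u+z_n)$. For each partition $\lambda$, let
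\[ \beta^\lambda=\sum_{\substack{J\subset\{1,\dots,n\}\\ \#J=|\lambda|}}\ \prod_{i\notin J}z_i\sum_{\sigma\in\mathfrak S_J}\chi^\lambda(\sigma)\sigma\in\C[\mathfrak S_n]. \]
Then there are a nonzero vector $v$ in an irreducible representation of $\mathfrak S_n$ and a constant $\kappa\neq0$ such that, for all $I$,
\[ \beta^{\lambda(I)}v=\kappa\det\bigl(F_j^{(i_a)}(0)\bigr)\,v. \]
\end{thm}

Taking operator norms, we can bound all the $p_I$ in terms of the Wronskian alone.

\begin{cor}\label{major}
Let $F_1,\dots,F_N$ be linearly independent polynomials, and let $\zeta_1,\dots,\zeta_n$ be the zeros of their Wronskian, with multiplicity. If $z$ is not one of these zeros and $s>0$, then
\[ \sum_I|p_I(z)|s^{|I|}\leq|p_{I_0}(z)|\prod_{i=1}^n\left(1+\frac{2s}{|z-\zeta_i|}\right). \]
\end{cor}

\begin{proof}
After a translation we may take $z=0$. Let $\lambda=\lambda(I)$ have size $r$, and let $e_r$ be the $r$th elementary symmetric function of the numbers $1/|\zeta_i|$. In a unitary representation, $\sum_{\sigma\in\mathfrak S_J}\chi^\lambda(\sigma)\sigma$ acts as $r!/\chi^\lambda(1)$ times an orthogonal projection. Also $\beta^{\emptyset}$ is the nonzero scalar $\prod_i(-\zeta_i)$. Theorem \ref{KPthm} therefore gives
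\[ \frac{|p_I(0)|\prod_ai_a!}{|p_{I_0}(0)|\prod_a(a-1)!}\leq\frac{r!}{\chi^\lambda(1)}\,e_r. \]
By the dimension formula of Frobenius,
\[ \frac{r!}{\chi^\lambda(1)}=\frac{\prod_ai_a!}{\prod_{a<a'}(i_{a'}-i_a)}\leq\frac{\prod_ai_a!}{\prod_a(a-1)!}. \]
Hence $|p_I(0)|\leq|p_{I_0}(0)|e_r$. The sum to be estimated is thus at most $|p_{I_0}(0)|\sum_r(2s)^re_r$, which is the asserted bound.
\end{proof}

We now pass from polynomials to holomorphic functions of controlled growth. The linear dependence on both $N$ and $k$ in the next proposition is essential for Theorems A and B.

\begin{prop}\label{local}
Let $F_1,\dots,F_N$ be linearly independent and holomorphic near $D(0,4)$, and let $k\geq1$ be an integer. Suppose that every $F$ in their span satisfies
\begin{equation}\label{growth}
\sup_{D(0,4)}|F|\leq s^{-k}\|F\|_{z,s}\qquad\text{for $|z|\leq2$ and $0<s\leq1/2$.}
\end{equation}
Then
\[ \int_{D(0,1)}\bigl|\nabla\log|\Wr(F_1,\dots,F_N)|\bigr|\ll Nk. \]
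\end{prop}

\begin{proof}
Define
\[ \Phi(z,s)=\frac12\log\sum_I|p_I(z)|^2s^{2|I|}. \]
As $s$ decreases to $0$, this decreases to $\log|p_{I_0}(z)|$. By the Cauchy--Binet formula, the Gram determinant of $F_1,\dots,F_N$ for the norm $\|\cdot\|_{z,s}$ equals $s^{N(N-1)}e^{2\Phi(z,s)}$. If two Hermitian norms on an $N$-dimensional space agree up to a factor $A$, their Gram determinants agree up to a factor $A^{2N}$. So (\ref{growth}) implies
\begin{equation}\label{top}
|\Phi(z,1/4)-\Phi(0,1/4)|\leq Nk\log4\qquad(|z|\leq2).
\end{equation}

We claim that, for $0<s\leq1/4$,
\begin{equation}\label{step}
\int_{D(0,2)}\bigl(\Phi(z,s)-\Phi(z,s/2)\bigr)\ll Nk\sqrt s.
\end{equation}
Fix $z_0\in D(0,2)$, and let $TF$ be the sum of the terms of degree less than $6k$ in the Taylor series of $F$ at $z_0$. Let $z\in D(0,2)\cap D(z_0,\sqrt s)$, so that $D(z,s)\subset D(z_0,2\sqrt s)$. Cauchy's estimates on $D(z_0,2)$, followed by (\ref{growth}), give
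\[ \sup_{D(z,s)}|F-TF|\leq2s^{3k}\sup_{D(0,4)}|F|\leq2(2s^2)^k\|F\|_{z,s/2}\leq4s^2\|F\|_{z,s/2} \]
for all $F$ in the span. Thus $T$ changes each of the norms $\|\cdot\|_{z,s}$ and $\|\cdot\|_{z,s/2}$ by a factor between $1-4s^2$ and $1+4s^2$. In particular the polynomials $TF_j$ are linearly independent. If $\Phi^T$ is the function formed from them, then $\Phi^T=\Phi+O(Ns^2)$ at $(z,s)$ and at $(z,s/2)$.

The Wronskian of the $TF_j$ has at most $6Nk$ zeros $\zeta_i$, and these do not depend on $z$. Since $\Phi^T(z,s/2)\geq\Phi^T(z,0)$, Corollary \ref{major} yields
\[ \Phi(z,s)-\Phi(z,s/2)\leq\sum_i\frac{2s}{|z-\zeta_i|}+O(Ns^2). \]
For any $\zeta$, the integral of $1/|z-\zeta|$ over $D(z_0,\sqrt s)$ is at most $2\pi\sqrt s$. So the integral of the left side over $D(0,2)\cap D(z_0,\sqrt s)$ is $O(Nks^{3/2})$. We can cover $D(0,2)$ by $O(1/s)$ such discs, and (\ref{step}) follows.

Sum (\ref{step}) over $s=1/4,1/8,\dots$, using monotone convergence, and combine the result with (\ref{top}). We find that the subharmonic function $u=\log|p_{I_0}|-\Phi(0,1/4)$ satisfies
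\[ \int_{D(0,2)}|u|\ll Nk. \]
Testing $\Delta u$ against a fixed cutoff function shows that its mass on $D(0,3/2)$ is $O(Nk)$. The logarithmic potential of this part of the Riesz measure, and the gradient of that potential, have $L^1$ norm $O(Nk)$ on $D(0,2)$. Subtracting the potential from $u$ leaves a function harmonic in the interior of $D(0,3/2)$, again with $L^1$ norm $O(Nk)$. Its gradient is therefore $O(Nk)$ on $D(0,1)$.
\end{proof}

Hypothesis (\ref{growth}) follows from a bound on valence. The next lemma is a meromorphic variant of Cartwright's theorem on multivalent functions \cite{Cartwright}, proved with the Ahlfors--Shimizu characteristic.

\begin{lem}\label{valence}
Let $m\geq1$. Let $f$ be meromorphic near $D(0,16)$, and suppose that it is constant or takes no value more than $m$ times. Let $P$ be a monic polynomial of degree at most $m$, with all its zeros in $D(0,16)$, such that $F=Pf$ is holomorphic near $D(0,16)$. Then $F$ satisfies \textup{(\ref{growth})} with $k=C_0m$, where $C_0$ is an absolute positive integer.
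\end{lem}

\begin{proof}
Fix $z$ and $s$. We may assume $F\neq 0$, and scale $f$ so that $\|F\|_{z,s}=1$. Put $c=32^{-m}$, so that $c|P|\leq1$ on $D(0,16)$, and consider the subharmonic function
\[ v=\tfrac12\log\bigl(|F|^2+c^2|P|^2\bigr). \]
Its Riesz measure is the sum of the divisor of common zeros of $F$ and $P$ and the pullback by $f/c$ of the spherical probability measure. This has mass at most $2m$.

Let $M_r$ denote the mean over the circle of radius $r$ about $z$. Concavity of the logarithm gives $M_s(v)\leq\frac12\log2$, so by Jensen's formula
\[ M_{12}(v)\leq\tfrac12\log2+2m\log(12/s). \]
We have $M_{12}(\log(c|P|))\geq\log c$ because $P$ is monic. We also have
\[ \log^+|F|\leq\max(v,0)\leq v-\log(c|P|). \]
It follows that $M_{12}(\log^+|F|)\ll m\log(1/s)$. By the Poisson inequality, $\log|F|\leq3M_{12}(\log^+|F|)$ on $D(z,6)$, and this disc contains $D(0,4)$.
\end{proof}

\section{Counting Weierstrass points}

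We return to the surface $X$ and the linear series $V$ of \S 1. We first cover $X$ by open sets, called cells, in such a way that a thin collar counts only once, however long it is.

Let $\rho(x)$ be the injectivity radius at $x$; it is a $1$-Lipschitz function. By the collar theorem \cite[Theorems~4.1.1 and 4.1.6]{Buser}, the set where $\rho\leq\arcsinh1=0.88\ldots$ lies in a disjoint union of collars around closed geodesics. In each collar, $\rho$ is an increasing function of the distance to the geodesic. The collar of a geodesic of length $l$ has area $2l/\sinh(l/2)\leq4$.

Put $\eta=1/1000$, and choose a maximal $\eta$-separated subset $\{x_i\}$ of $\{\rho\geq1/4\}$. A \emph{cell} is either one of the open balls $B_i=B(x_i,2\eta)$ or a connected component $T$ of $\{\rho<1/2\}$. The cells are connected and form a finite open cover of $X$.

\begin{lem}\label{cells}
Each ball of radius $1$ in $X$ meets $O(1)$ cells. There is a Lipschitz partition of unity $\{\theta_Q\}$, indexed by the cells, such that $\theta_Q$ vanishes outside $Q$ and
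\begin{equation}\label{flux}
\int|\nabla\theta_Q||\nabla U|\,dA\ll Nm.
\end{equation}
\end{lem}

\begin{proof}
The balls $B(x_i,\eta/2)$ are embedded and disjoint. Comparing areas, we see that a ball $B$ of radius $1$ meets $O(1)$ of the $B_i$. Likewise each $T$ meets $O(1)$ of the $B_i$, because its $3\eta$-neighborhood lies in a single collar. If $B$ meets $T$ and is not contained in it, then $B$ contains a point of $\partial T$, where $\rho=1/2$. For different $T$, the $\eta$-balls about these points lie in different collars, so they are disjoint. This proves the first assertion.

Let
\[ \tau_i=\max\bigl(0,\,2-\dist(\cdot,x_i)/\eta\bigr),\qquad\theta_{B_i}=\frac{\tau_i}{\max(1,\sum_j\tau_j)}. \]
The function $1-\sum_i\theta_{B_i}$ is nonnegative and vanishes where $\rho\geq1/4$. Let $\theta_T$ be its restriction to $T$, extended by zero. The functions $\theta_Q$ form a partition of unity. Each has gradient $O(1)$, and this gradient vanishes almost everywhere outside $O(1)$ of the balls $B_i$. It therefore suffices to prove
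\begin{equation}\label{ball}
\int_{B_i}|\nabla U|\,dA\ll Nm.
\end{equation}

Let $z$ be $200$ times a Poincar\'e disc coordinate centered at $x_i$. Since $\rho(x_i)\geq1/4$, a neighborhood of $D(0,16)$ embeds in $X$. Moreover $B_i\subset D(0,1)$. In this chart the metric is $\gamma(z)|dz|$, for a smooth positive function $\gamma$ that does not depend on $X$. Let $P$ be the monic polynomial whose divisor is the part of $Z$ in $D(0,16)$. Then
\[ U=\log|\Wr(Pf_1,\dots,Pf_N)|-N\log|P|-\tfrac12N(N-1)\log\gamma. \]
Lemma \ref{valence} applies to every linear combination of the $f_j$. By Proposition \ref{local}, the gradient of the first term has $L^1$ norm $O(Nm)$ on $D(0,1)$. The other two terms contribute $O(Nm)$ and $O(N^2)$. As $N\leq2m$, this proves (\ref{ball}).
\end{proof}

\begin{thm}\label{discrepancy}
Let $V$ be a linear series of dimension $N\geq2$ and degree $m$ on $X$.
\begin{enumerate}
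\item[(a)] Every ball $B$ of radius $1$ has $W_V(B)\ll Nm$.
\item[(b)] Every bounded Borel function $\varphi:X\to\R$ satisfies
\[ \left|\int\varphi\,d\nu_V\right|\ll Nm\sum_Q\osc_Q\varphi. \]
\item[(c)] Every subsurface $S$ has $|\nu_V(S)|\ll Nm\,(\ell(S)+b(S))$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{green}) and (\ref{flux}) we have $\int\theta_Q\,d\nu_V=O(Nm)$. Cells have bounded area, so (\ref{degW}) gives $(\deg W_V)\int\theta_Q\,d\mu\ll Nm$. Consequently
\begin{equation}\label{mass}
\int\theta_Q\,dW_V\ll Nm\qquad\text{and}\qquad\int\theta_Q\,d|\nu_V|\ll Nm.
\end{equation}
Summing the first bound over the cells that meet $B$ gives (a).

For (b), choose a point $x_Q$ in each cell and put $\widetilde\varphi=\sum_Q\varphi(x_Q)\theta_Q$. Then $|\varphi-\widetilde\varphi|\leq\sum_Q(\osc_Q\varphi)\theta_Q$. By (\ref{mass}), it is enough to estimate $\int\widetilde\varphi\,d\nu_V$. Since $\sum_Q\nabla\theta_Q=0$, for almost every $x$ we have
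\[ |\nabla\widetilde\varphi(x)|=\Bigl|\sum_Q(\varphi(x_Q)-\varphi(x))\nabla\theta_Q(x)\Bigr|\leq\sum_Q(\osc_Q\varphi)|\nabla\theta_Q(x)|. \]
Any two points of $X$ are joined by a chain of distinct overlapping cells, so $\osc_X\widetilde\varphi\leq\osc_X\varphi\leq\sum_Q\osc_Q\varphi$. Now (\ref{green}) and (\ref{flux}) give (b).

For (c), take $\varphi$ to be the indicator function of $S$. Only the cells meeting $\partial S$ contribute to the sum in (b). The boundary is covered by $O(\ell(S)+b(S))$ balls of radius $1$, and each of them meets $O(1)$ cells.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $V$ to be the canonical series. The assertion about balls is Theorem \ref{discrepancy}(a). Since $S$ has at most $b$ components, $\chi(S)=-2h+O(b)$. Lemma \ref{iso} then gives $\area(S)=4\pi h+O(\ell+b)$. By Theorem \ref{discrepancy}(c),
\[ W_V(S)=\frac{g(g+1)}{4\pi}\area(S)+O\bigl((\ell+b)g^2\bigr)=hg(g+1)+O\bigl((\ell+b)g^2\bigr), \]
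and $hg\leq g^2$ is absorbed by the error term.
\end{proof}

Now let $f:X\to\PP^1$ have degree $d\geq 1$, and let $R_f=\sum_x(e_f(x)-1)x$, a divisor of degree $2g-2+2d$. Functions pulled back by $f$ have Dirichlet energy proportional to $d$, whatever the genus. This is the observation behind the eigenvalue bound of Yang and Yau \cite{YY}. Here it provides subsurfaces with short boundary.

\begin{thm}\label{main}
Let $V$ be a linear series of dimension $N\geq2$ and degree $m$, and let $\psi:\PP^1\to\R$ be $1$-Lipschitz. Then the three averages
\[ \frac1{\deg W_V}\int\psi\circ f\,dW_V,\qquad\int\psi\circ f\,d\mu,\qquad\frac1{\deg R_f}\int\psi\circ f\,dR_f \]
differ from one another by $O\bigl((m/N)\sqrt{d/g}\bigr)$.
\end{thm}

For the canonical series we have $m/N<2$, so this contains Theorem A.

\begin{proof}
Adding a constant, we may assume $0\leq\psi\leq\pi$. Since $m/N\geq1/2$, we may also assume $d\leq g$. Let $M=\lceil\sqrt{g/d}\,\rceil$. Divide each face of a regular octahedron into $M^2$ congruent equilateral triangles, and identify the octahedron with $\PP^1$ by radial projection. Let $\psi_1$ agree with $\psi$ at the vertices and be affine on each triangle. Then $0\leq\psi_1\leq\pi$, the Lipschitz constant of $\psi_1$ is $O(1)$, and $|\psi-\psi_1|\ll1/M$. It is thus enough to prove the theorem for $\psi_1$.

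Let $t\in[0,\pi]$ be different from the values of $\psi_1$ at the vertices and at the critical values of $f$. The set $\Omega_t=\{\psi_1\geq t\}$ is bounded by disjoint piecewise smooth circles, say $n(t)$ of them. The level set $\{\psi_1=t\}$ meets each triangle in at most one segment, so $n(t)$ is at most the number of triangles that it meets. A given triangle is met only for $t$ in an interval of length $O(1/M)$. Hence
\begin{equation}\label{circles}
\int_0^\pi n(t)\,dt\ll M.
\end{equation}

The preimage $S_t=f^{-1}(\Omega_t)$ is a subsurface with $b(S_t)\leq d\,n(t)$. Let $|df|$ be the factor by which $f$ stretches lengths, so that $\int|df|^2\,dA=4\pi d$. The coarea formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{length}
\int_0^\pi\ell(S_t)\,dt=\int|\nabla(\psi_1\circ f)|\,dA\ll\int|df|\,dA\ll\sqrt{dg}.
\end{equation}
Put $E(t)=\bigl(\ell(S_t)+d\,n(t)+d\bigr)/g$. By (\ref{circles}) and (\ref{length}),
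\[ \int_0^\pi E(t)\,dt\ll\sqrt{d/g}. \]

Since $\deg W_V\gg N^2g$, Theorem \ref{discrepancy}(c) gives
\begin{equation}\label{Wlevel}
\frac{W_V(S_t)}{\deg W_V}=\mu(S_t)+O\Bigl(\frac mNE(t)\Bigr).
\end{equation}
On the other hand, the Riemann--Hurwitz formula for $S_t\to\Omega_t$ states that $R_f(S_t)=d\chi(\Omega_t)-\chi(S_t)$. We have $|\chi(\Omega_t)|\leq n(t)+2$, so Lemma \ref{iso} yields $R_f(S_t)=(2g-2)\mu(S_t)+O(gE(t))$. Therefore
\begin{equation}\label{Rlevel}
\frac{R_f(S_t)}{\deg R_f}=\mu(S_t)+O(E(t)).
\end{equation}
The integral of $\psi_1\circ f$ against any finite measure is the integral over $t\in[0,\pi]$ of the measure of $S_t$. Integrating (\ref{Wlevel}) and (\ref{Rlevel}) completes the proof.
\end{proof}

\section{Superelliptic curves and plane curves}

Critical values can usually be read off from an equation of the curve, and Theorem A then locates the Weierstrass points. In this section, $\overline W=(g^3-g)^{-1}\sum_xw(x)x$ denotes the Weierstrass probability measure. Our first example accounts for the weight that is left over in Towse's count.

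\begin{cor}\label{super}
Let $X$ be the smooth projective model of $y^n=(x-a_1)\cdots(x-a_k)$, where $n\geq2$, $k\geq5$, and the $a_i$ are distinct. For every $1$-Lipschitz function $\psi$ on $\PP^1$,
\[ \int\psi(x)\,d\overline W=\frac1k\sum_{i=1}^k\psi(a_i)+O(k^{-1/2}), \]
uniformly in $n$ and in the $a_i$.
\end{cor}

\begin{proof}
The function $x$ has degree $n$. Its ramification divisor has mass $n-1$ over each $a_i$, mass at most $n-1$ over $\infty$, and no other mass. Hence $2g-2\geq(n-1)k-2n\geq nk/10$, and Theorem A applies with $d/g\ll1/k$.
\end{proof}

\begin{cor}
Let $X$ be the Fermat curve $x^d+y^d=1$, with $d\geq5$. For every $1$-Lipschitz function $\varphi$ on $\PP^1\times\PP^1$,
\[ \int\varphi(x,y)\,d\overline W=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\varphi(e^{i\alpha},e^{i\beta})\,d\alpha\,d\beta+O(d^{-1/2}). \]
\end{cor}

\begin{proof}
Apply Corollary \ref{super} to each of the two coordinates, taking for $\psi$ the distance to the unit circle. It shows that the distance $\delta(x,y)$ to the torus $|x|=|y|=1$ has mean $O(d^{-1/2})$ with respect to $\overline W$. Multiplication of the coordinates by $d$th roots of unity preserves $\overline W$ and acts isometrically on $\PP^1\times\PP^1$. The average of $\varphi$ over the orbit of $(x,y)$ differs from its average over the torus by $O(\delta(x,y)+1/d)$. Integrating against $\overline W$ gives the result.
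\end{proof}

A typical plane curve behaves differently. Consider the random form
\[ G=\sum_{i+j+k=d}a_{ijk}\sqrt{\frac{d!}{i!\,j!\,k!}}\;x^iy^jz^k, \]
where the $a_{ijk}$ are independent standard complex Gaussian variables. Its law is invariant under $U(3)$, and the curve $G=0$ is almost surely smooth. For $d\geq4$, let $\overline W_d$ be the Weierstrass probability measure of this curve, viewed on $\PP^2$. Let $\vol$ be the Fubini--Study probability measure on $\PP^2$.

\begin{cor}
For every continuous function $\varphi$ on $\PP^2$,
\begin{equation}\label{random}
\lim_{d\to\infty}\E\left|\int\varphi\,d\overline W_d-\int\varphi\,d\vol\right|=0.
\end{equation}
\end{cor}

\begin{proof}
Let $f$ be the projection $(x:y:z)\mapsto(x:y)$, and let $\omega$ be the spherical probability measure on $\PP^1$. We first show that the critical values of $f$ equidistribute for $\omega$, by the usual potential method for random zeros (compare \cite{SZ}). Almost surely $f$ has degree $d$ on the curve, and $f_*R_f$ is the divisor of $\disc_zG$, a binary form of degree $d(d-1)$. Define $u(x:y)=\log|\disc_zG(x,y,z)|$ for $|x|^2+|y|^2=1$.

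For fixed such $(x,y)$, the polynomial $p(z)=G(x,y,z)$ has the law of $\sum_ja_j\binom dj^{1/2}z^j$, with independent standard Gaussian $a_j$. Let $\zeta_1,\dots,\zeta_d$ be its roots, and put
\[ A(z)=\frac{|p(z)|}{(1+|z|^2)^{d/2}},\qquad A_i=\frac{|p'(\zeta_i)|}{(1+|\zeta_i|^2)^{d/2-1}},\qquad[z,\zeta]=\frac{|z-\zeta|}{\sqrt{(1+|z|^2)(1+|\zeta|^2)}}. \]
Then $A(z)=c\prod_j[z,\zeta_j]$ for some $c>0$, and $A_i=c\prod_{j\neq i}[\zeta_i,\zeta_j]$. It follows that
\[ |\disc p|=c^{2d-2}\prod_{i\neq j}[\zeta_i,\zeta_j]=c^{d-2}\prod_iA_i. \]
Since $\int\log[z,\zeta]\,d\omega(z)=-1/2$, we obtain
\[ u(x:y)=\frac{d(d-2)}2+(d-2)\int\log A\,d\omega+\sum_i\log A_i. \]
Let $\xi$ be a standard complex Gaussian. Each $A(z)$ has the law of $|\xi|$, so $\E|\int\log A\,d\omega|\ll1$. The values $p(0)$ and $p'(0)$ are independent, with variances $1$ and $d$. By the Kac--Rice formula and unitary invariance,
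\[ \E\sum_i|\log A_i|=d\;\E\Bigl(|\xi|^2\,\bigl|\log(\sqrt d\,|\xi|)\bigr|\Bigr)\ll d\log d. \]
Thus $\E|u-d(d-2)/2|\ll d\log d$ at every point of $\PP^1$. As $\Delta u=2\pi(f_*R_f-d(d-1)\omega)$, every smooth $\psi$ satisfies
\[ \E\left|\frac1{d(d-1)}\int\psi\circ f\,dR_f-\int\psi\,d\omega\right|\ll\frac{\log d}d\sup|\Delta\psi|. \]
We have $g=(d-1)(d-2)/2$ and $f_*\vol=\omega$. So Theorem A shows that (\ref{random}) holds for $\varphi=\psi\circ f$.

Unitary invariance gives $\E\overline W_d=\vol$. Hence the functions $\varphi\in L^2(\PP^2)$ that satisfy (\ref{random}) form a closed $U(3)$-invariant subspace $\mathcal F$. The space $L^2(\PP^2)$ is the Hilbert sum of pairwise nonisomorphic irreducible representations $H_k$, for $k\geq0$, where $H_k$ contains $(x\bar y)^k/(|x|^2+|y|^2+|z|^2)^k$. This function has positive inner product with $(x\bar y)^k/(|x|^2+|y|^2)^k$, which we have just shown to lie in $\mathcal F$. So $\mathcal F$ contains every $H_k$, and $\mathcal F=L^2(\PP^2)$.
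\end{proof}

\section{Comments}

The condition $d=o(g)$ is necessary for the conclusion drawn from Theorem A. To see this, let $d=2e$ with $4\leq d\leq g$. Take the hyperelliptic curve $y^2=p(x)$ and the function $f=c(x^e-1)$. Choose $c$ large, and then choose the $2g+2$ roots of $p$ very close to $1$. Then $f$ maps all the Weierstrass points close to $0$. The points over $x=0$ and $x=\infty$ contribute $2d-4$ to $R_f$, and they are mapped close to $\infty$. If $\psi$ is the distance to $0$, the left side of the inequality in Theorem A is therefore $\gg d/g$. We do not know whether the exponent $1/2$ in that theorem can be increased.

The order $g^2$ in Theorem B is best possible, both for balls and in the error term. A small disc around a hyperelliptic Weierstrass point has $h=0$, $b=1$ and weight $g(g-1)/2$. The bound for balls also gives a metric counterpart of the classical fact that there are at least $2g+2$ distinct Weierstrass points. The unit balls about a maximal $1$-separated set of Weierstrass points cover all of the weight. So every $X$ has $\gg g$ Weierstrass points at mutual hyperbolic distance at least $1$.

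For $q\geq2$, the series $H^0(X,K_X^q)$ has $m/N=2q/(2q-1)$. Theorem \ref{main} thus shows that Theorem A also holds for the Weierstrass points of order $q$, with a constant independent of $q$.

Lastly, a general curve of genus $g$ has no nonconstant function of degree less than $g/2+1$, and for such a curve Theorem A gives no information. Theorem \ref{discrepancy} still applies. It yields an asymptotic formula on those subsurfaces whose area is large compared with $\ell(S)+b(S)$, and an upper bound on the others.

\end{document}
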